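\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\matn{M_n(\C)}
\def\db{\bar\partial}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of multi-channel stability in 2D]{A short proof of global stability for the multi-channel Gel'fand-Calder\'on inverse problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Santacesaria's logarithmic stability estimate for the recovery of a matrix-valued $C^2$ potential on a planar domain from its Dirichlet-to-Neumann map. All the oscillatory estimates are deduced from one elementary inequality. The proof also replaces the exponent $3/4$ by any exponent smaller than $1$.
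\end{abstract}

\maketitle

\section{Introduction}

The multi-channel Schr\"odinger equation at zero energy is the system
\begin{equation}\label{equa}
-\Delta\psi+v\psi=0\quad\text{in } D\subset\R^2,
\end{equation}
where $v$ and $\psi$ take values in the space $\matn$ of complex $n\times n$ matrices. It serves, among other things, as a planar approximation of the scalar equation in three dimensions (see \cite{NS2}). The purpose of this paper is to simplify the proof that $v$ depends continuously on boundary measurements.

Let $D$ be a bounded domain with $C^2$ boundary and outer normal $\nu$, let $v\in C^1(\bar D,\matn)$, and suppose that
\begin{equation}\label{direig}
\text{the only solution of \eqref{equa} in } H^1_0(D) \text{ is } \psi=0.
\end{equation}
Each $f\in C^1(\partial D,\matn)$ is then the trace of exactly one solution $\psi\in H^1(D)$, and the Dirichlet-to-Neumann map is given by $\Phi f=\partial_\nu\psi|_{\partial D}$. The Gel'fand-Calder\'on problem \cite{G,C} is to determine $v$ from $\Phi$.

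For scalar potentials in dimension at least three, uniqueness goes back to \cite{SU,N} and logarithmic stability to Alessandrini \cite{A}. Mandache \cite{M} showed that a logarithmic modulus cannot be avoided. In the plane, uniqueness for general smooth potentials is due to Bukhgeim \cite{B}; it has recently been extended to $L^p$, $p>1$, in \cite{CW,F}. Novikov and Santacesaria obtained the first planar stability estimate for general potentials \cite{NS}, and also uniqueness and reconstruction in the matrix case \cite{NS2}. For rough or piecewise smooth scalar potentials, see the estimates in \cite{BIY,T}. Stability in the matrix case was proved by Santacesaria \cite{S}.

We prove the following form of his theorem.

\begin{theo}\label{theo1}
Let $D\subset\R^2$ be a bounded domain with $C^2$ boundary. For $j=1,2$, let $v_j\in C^2(\bar D,\matn)$ satisfy \eqref{direig}, $\|v_j\|_{C^2(\bar D)}\le N$ and $v_j=\partial_\nu v_j=0$ on $\partial D$, and let $\Phi_j$ be its Dirichlet-to-Neumann map. For every $0<\alpha<1$ there is $C=C(D,N,n,\alpha)$ such that
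\begin{equation}\label{est}
\|v_2-v_1\|_{L^\infty(D)}\le C L^{-\alpha},\qquad
L=\log\big(3+\|\Phi_2-\Phi_1\|^{-1}\big),
\end{equation}
where $\|\cdot\|$ is the operator norm on $L^\infty(\partial D,\matn)$.
\end{theo}

Under the same hypotheses, \cite[Theorem 1.1]{S} gives the bound $CL^{-3/4}(\log 3L)^2$. This follows from \eqref{est} with $\alpha=3/4$, since $\log 3L>1$.

As in \cite{B,NS,S}, we insert solutions with a quadratic phase into Alessandrini's identity. The proof in \cite{S} works in uniform norms. It takes four lemmata from \cite{NS,NS2}, uses pointwise bounds for oscillatory Cauchy integrals, and needs two more lemmata to treat the first Born terms separately. These estimates are obtained by removing small discs and optimising their radii. We need none of them. One integration by parts over the whole plane gives Lemma \ref{lem1}, and this lemma controls the leading term, the construction of the solutions and the remainder. No domain is split and no Born term is singled out.

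The closest earlier argument is that of Astala, Faraco and Rogers \cite{AFR}. They prove that multiplication by the oscillating factor, restricted to a square, has norm $O(\tau^{-s})$ from $\dot H^s$ to $\dot H^{-s}$, where $0\le s<1$ and $\tau$ is the large parameter. They use this both to build the solutions and to bound the remainder, and we borrow that scheme. Their proof of the bound relies on van der Corput's lemma, Besov spaces and interpolation. The point here is that a weaker bound, on $H^1$, is sufficient and follows in a few lines from Lemma \ref{lem1}. The device behind Lemma \ref{lem1}, a regularised integration by parts, is standard in the study of dispersive estimates (see \cite[Chapter 8]{BCD}).

In section \ref{secext} we observe that the boundary conditions are needed only for the difference $v_2-v_1$.

\section{Preliminaries}\label{secprel}

In this section we fix the notation and state the four lemmata on which the theorem rests.

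We write $z=x_1+ix_2$, $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, so that $\Delta=4\partial\db$. Integrals are taken with respect to area, and over $\C$ when no domain is shown. Functions are $\matn$-valued unless we say otherwise. We denote by $I$ the identity matrix, by $A^*$ the conjugate transpose of $A$ and by $|A|$ its Hilbert-Schmidt norm; another choice of matrix norm would only change the constants.

Fix $0<\theta<1$ and a disc $B=\{|z|<R\}$ with $R\ge1$. In the lemmata of this section, $C$ depends only on $\theta$, $R$, $n$ and, where it occurs, the bound $K$. For $\tau\in\R\setminus\{0\}$ put
\[
e_\tau(z)=e^{\tau(z^2-\bar z^2)/2}=e^{2i\tau x_1x_2}.
\]
This function is even, has modulus one and satisfies $\partial e_\tau=\tau z e_\tau$.

We use the following textbook facts.
\begin{itemize}
\item[\it i)] $H^1(B)$ embeds continuously in $L^p(B)$ for every $p<\infty$.
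\item[\it ii)] The Cauchy operators
\[
Tf(z)=\frac1\pi\int_B\frac{f(\zeta)}{z-\zeta},\qquad
\bar Tf(z)=\frac1\pi\int_B\frac{f(\zeta)}{\bar z-\bar\zeta}
\]
satisfy $\db Tf=\partial\bar Tf=f$ in $B$. They are bounded from $L^2(B)$ to $H^1(B)$ (see \cite[Chapter 4]{AIM}) and, by H\"older's inequality, from $L^4(B)$ to $L^\infty(B)$.
\item[\it iii)] If $u$ and $\Delta u$ are bounded in $B$, then $u\in C^1(B)\cap H^2_{\rm loc}(B)$. If $u\in H^1_0(D)$ and $\Delta u\in L^2(D)$, then $u\in H^2(D)$, because $\partial D$ is $C^2$ (see \cite[Chapters 8 and 9]{GT}).
\end{itemize}

Our basic inequality is the following.

\begin{lem}\label{lem1}
For $w\in W^{1,1}(\C)$,
\[
\Big|\int e_\tau w\Big|\le 2|\tau|^{-\theta}\int |z|^{-2\theta}\big(|w|+|z||\partial w|\big).
\]
\end{lem}

It has two consequences. The first is the $H^1$ counterpart of \cite[Lemma 2.1]{AFR}. The second plays the role of \cite[Lemma 3.2]{NS} and is proved, like that lemma, by subtracting a model function.

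\begin{lem}\label{lem2}
Let $v$ have compact support in $B$, with $\|v\|_{W^{1,\infty}(\C)}\le K$. For $f,g\in H^1(B)$,
\[
\Big|\int_B e_\tau\, f v g\Big|\le C|\tau|^{-\theta}\|f\|_{H^1(B)}\|g\|_{H^1(B)}.
\]
\end{lem}

\begin{lem}\label{lem3}
Let $q$ have compact support in $B$, with $\|q\|_{W^{2,\infty}(\C)}\le K$. For $\tau\ge1$,
\[
|q(0)|\le \tau\Big|\int e_\tau q\Big|+C\tau^{-\theta}.
\]
\end{lem}

Lemma \ref{lem2} in turn provides Bukhgeim's solutions.

\begin{lem}\label{lem4}
Let $v$ be as in Lemma \ref{lem2}. There is $\tau_0=\tau_0(\theta,R,n,K)\ge1$ such that, for $|\tau|\ge\tau_0$, the equation $\Delta\psi=v\psi$ has a solution $\psi=e^{\tau z^2/2}\mu$ in $C^1(B)\cap H^2_{\rm loc}(B)$ with
\begin{equation}\label{estmu}
\|\mu-I\|_{H^1(B)}\le C|\tau|^{-\theta},\qquad \|\mu\|_{L^\infty(B)}\le C.
\end{equation}
\end{lem}

The four proofs are in section \ref{seclem}.

\section{Proof of Theorem \ref{theo1}}\label{secproof}

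Set $q=v_2-v_1$ and $\varepsilon=\|\Phi_2-\Phi_1\|$. We first recall the matrix form of Alessandrini's identity \cite[Lemma 3.2]{S}. We argue as in the scalar proof of \cite[Lemma 3.2]{BIY}, which makes it unnecessary to study the Dirichlet problem for the transposed potential.

\begin{lem}\label{lemaless}
Let $u_1,u_2\in C^1(\bar D)\cap H^2(D)$ satisfy $\Delta u_1=v_1u_1$ and $\Delta u_2=u_2v_2$ in $D$. Then
\begin{equation}\label{aless}
\int_D u_2\,q\,u_1=\int_{\partial D}u_2\,(\Phi_2-\Phi_1)u_1\,|dz|.
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde u\in H^1(D)$ solve $\Delta\tilde u=v_2\tilde u$ with $\tilde u=u_1$ on $\partial D$. The difference $U=\tilde u-u_1$ lies in $H^1_0(D)$ and satisfies $\Delta U=v_2U+qu_1$. Hence $U\in H^2(D)$ by iii), and $\partial_\nu U=(\Phi_2-\Phi_1)u_1$. Green's formula gives
\[
\int_{\partial D}u_2\,\partial_\nu U\,|dz|=\int_D\big(u_2\,\Delta U-(\Delta u_2)U\big)=\int_D u_2\,q\,u_1.\qedhere
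\]
\end{proof}

Now fix a point of $D$ and take it as the origin. Choose
\[
\theta=\frac{1+\alpha}{2},\qquad R=1+\operatorname{diam}D,
\]
so that $\bar D\subset B$. Since $v_j$ and $\nabla v_j$ vanish on $\partial D$, the extensions of $v_1$, $v_2$ and $q$ by zero belong to $W^{2,\infty}(\C)$, with norms at most $K=K(N,n)$. Thus all the constants below depend only on $D,N,n,\alpha$, and not on the chosen point.

Let $\tau\ge\tau_0$. Apply Lemma \ref{lem4} to $v_1$ with parameter $\tau$, and call the solution $u_1$. Apply it to $v_2^*$ with parameter $-\tau$, and call $u_2$ the conjugate transpose of the solution. Then
\[
u_1=e^{\tau z^2/2}\mu_1,\qquad u_2=e^{-\tau\bar z^2/2}\mu_2
\]
satisfy the hypotheses of Lemma \ref{lemaless}, and both $\mu_1$ and $\mu_2$ satisfy \eqref{estmu}. In particular $|u_j|\le Ce^{R^2\tau/2}$ on $\partial D$, so \eqref{aless} yields
\begin{equation}\label{estbdry}
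\Big|\int_B e_\tau\,\mu_2q\mu_1\Big|\le Ce^{R^2\tau}\varepsilon.
\end{equation}
On the other hand,
\[
\mu_2q\mu_1-q=(\mu_2-I)\,q\,\mu_1+I\,q\,(\mu_1-I).
\]
For each of the two terms, Lemma \ref{lem2} gives one factor $\tau^{-\theta}$ and \eqref{estmu} gives another:
\begin{equation}\label{estrem}
\Big|\int_B e_\tau\,(\mu_2q\mu_1-q)\Big|\le C\tau^{-2\theta}.
\end{equation}
We insert \eqref{estbdry} and \eqref{estrem} into Lemma \ref{lem3}. Since $2\theta-1=\alpha<\theta$ and the origin was an arbitrary point of $D$, we obtain
\begin{equation}\label{estfinal}
\|q\|_{L^\infty(D)}\le C\big(\tau^{-\alpha}+\tau e^{R^2\tau}\varepsilon\big),\qquad \tau\ge\tau_0.
\end{equation}

If $\varepsilon=0$, let $\tau\to\infty$. Otherwise put $\tau=L/(2R^2)$. If $\tau\ge\tau_0$, then $L\ge2$, so $\varepsilon=(e^L-3)^{-1}\le2e^{-L}$, and \eqref{estfinal} gives
\[
\|q\|_{L^\infty(D)}\le C\big(L^{-\alpha}+Le^{-L/2}\big)\le CL^{-\alpha}.
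\]
If $\tau<\tau_0$, then $L<2R^2\tau_0$, and \eqref{est} follows from $\|q\|_{L^\infty(D)}\le CN$. \qed

\section{Proofs of Lemmata \ref{lem1}--\ref{lem4}}\label{seclem}

\begin{proof}[Proof of Lemma \ref{lem1}]
Let $a=(1+|\tau||z|^2)^{-1}$ and let $\sigma$ be the sign of $\tau$. From $\partial e_\tau=\tau ze_\tau$ we get
\[
e_\tau=ae_\tau+\sigma a\bar z\,\partial e_\tau.
\]
The function $a\bar ze_\tau$ and its gradient are bounded, so we may integrate by parts against $w\in W^{1,1}(\C)$:
\[
\int e_\tau w=\int e_\tau\big(aw-\sigma\,\partial(a\bar z)\,w-\sigma a\bar z\,\partial w\big).
\]
It remains to note that $|\partial(a\bar z)|=|\tau||z|^2a^2\le a$, and that $a\le|\tau|^{-\theta}|z|^{-2\theta}$ because $1+t\ge t^\theta$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Put
\[
F=|z|^{-\theta}|f|+|\partial f|,\qquad G=|z|^{-\theta}|g|+|\partial g|.
\]
Since $\theta<1$, we have $|z|^{-\theta}\in L^p(B)$ for some $p>2$. H\"older's inequality and i) then give $\|F\|_{L^2(B)}\le C\|f\|_{H^1(B)}$, and likewise for $G$.

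The product $w=fvg$, extended by zero, lies in $W^{1,1}(\C)$. On $B$ we have $|z|^{1-2\theta}\le C|z|^{-\theta}$, so the Leibniz rule gives
\[
|z|^{-2\theta}\big(|w|+|z||\partial w|\big)\le CFG.
\]
Now apply Lemma \ref{lem1} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
Let
\[
r(z)=\tfrac12\big(q(z)+q(-z)\big)-q(0)e^{-|z|^2}.
\]
Integrating first in $x_2$, we find
\[
\int e_\tau e^{-|z|^2}=\sqrt\pi\int_\R e^{-(1+\tau^2)x_1^2}\,dx_1=\frac{\pi}{\sqrt{1+\tau^2}}.
\]
As $e_\tau$ is even, it follows that
\begin{equation}\label{gauss}
\frac{\pi q(0)}{\sqrt{1+\tau^2}}=\int e_\tau q-\int e_\tau r.
\end{equation}

The function $r$ has bounded second derivatives, satisfies $r(0)=0$ and $\nabla r(0)=0$, and equals $-q(0)e^{-|z|^2}$ outside $B$. Therefore $|\nabla^kr|\le C|z|^{2-k}e^{-|z|}$ almost everywhere for $k=0,1,2$. Consequently
\[
w=\partial\Big(\frac rz\Big)=\frac{\partial r}{z}-\frac{r}{z^2}
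\qquad\text{satisfies}\qquad
|w|+|z||\nabla w|\le Ce^{-|z|}.
\]
Both $r/z$ and $w$ are bounded, and locally Lipschitz away from the origin. They and their gradients decay exponentially and are integrable, so both functions belong to $W^{1,1}(\C)$. Integration by parts and Lemma \ref{lem1} give
\[
\tau\Big|\int e_\tau r\Big|=\Big|\int(\partial e_\tau)\frac rz\Big|=\Big|\int e_\tau w\Big|
\le C\tau^{-\theta}\int|z|^{-2\theta}e^{-|z|}\le C\tau^{-\theta}.
\]
The lemma follows from \eqref{gauss}, since $\sqrt{1+\tau^2}\le\pi\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem4}]
For $f\in H^1(B)$ define
\[
Sf=\tfrac14\,T\big(e_{-\tau}\,\bar T(e_\tau vf)\big).
\]
Let $h\in L^2(B)$ be scalar. The kernel of $\bar T$ is antisymmetric, so Fubini's theorem, Lemma \ref{lem2} and ii) give
\[
\Big|\int_B h\,\bar T(e_\tau vf)\Big|=\Big|\int_B e_\tau\,(\bar Th)\,vf\Big|
\le C|\tau|^{-\theta}\|h\|_{L^2(B)}\|f\|_{H^1(B)}.
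\]
By duality and ii) again,
\[
\|Sf\|_{H^1(B)}\le C\|\bar T(e_\tau vf)\|_{L^2(B)}\le C|\tau|^{-\theta}\|f\|_{H^1(B)}.
\]
Choose $\tau_0\ge1$ so that $C\tau_0^{-\theta}\le1/2$. For $|\tau|\ge\tau_0$ the equation $\mu=I+S\mu$ then has a solution with $\|\mu\|_{H^1(B)}\le2\|I\|_{H^1(B)}$, and the first bound in \eqref{estmu} follows. So does the second, because i) and ii) give $\|S\mu\|_{L^\infty(B)}\le C\|\mu\|_{L^4(B)}\le C$.

Finally, $\psi=e^{\tau z^2/2}\mu$ satisfies $4\db\psi=e^{\tau\bar z^2/2}\,\bar T(e_\tau v\mu)$. Applying $\partial$, we get
\[
\Delta\psi=e^{\tau\bar z^2/2}e_\tau v\mu=v\psi\quad\text{in } B.
\]
Thus $\psi$ and $\Delta\psi$ are bounded, and iii) gives the stated regularity.
\end{proof}

\section{An extension of Theorem \ref{theo1}}\label{secext}

Lemma \ref{lem4} requires only a Lipschitz potential on $B$. For this reason $v_1$ and $v_2$ need not vanish separately at the boundary.

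\begin{prop}
Theorem \ref{theo1} remains true if the conditions $v_j=\partial_\nu v_j=0$ on $\partial D$ are replaced by
\[
v_1=v_2,\qquad \partial_\nu v_1=\partial_\nu v_2\qquad\text{on }\partial D.
\]
\end{prop}

\begin{proof}
The extension $q$ of $v_2-v_1$ by zero still belongs to $W^{2,\infty}(\C)$. Extend each $v_j$ to a Lipschitz function on $\C$ which is supported within distance $1/2$ of $D$ and has $W^{1,\infty}$ norm at most $C(D,n)N$. Use these extensions when applying Lemma \ref{lem4}. The resulting $u_1,u_2$ satisfy the same equations in $D$ and the same bounds as before. Since $q$ vanishes outside $D$, the rest of section \ref{secproof} is unchanged.
\end{proof}

\end{document}
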